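# Convexity and the Spectral Gap for Kac's Master Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Carlen, Carvalho and Loss on the spectral gap of Kac's master equation, including the bound for nonuniform scattering angles and the uniqueness of the slowest mode. With uniform angles, a collision acts linearly on the particle energies, so the transition operator preserves convex functions of the energies. The sum of the squared energies, less a constant, is a strictly convex eigenfunction. Comparing second derivatives at one point shows that no other nonlinear mode in the energies decays more slowly. No induction on the number of particles, representation theory or dual process is needed.

## Introduction

The rate at which Kac's model [8] of a gas approaches equilibrium is known exactly. The upper bound on this rate comes from a short calculation with a quartic polynomial, and the difficulty lies in the lower bound. Our purpose is to show that the same calculation, combined with convexity, gives the lower bound too.

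In the model there are $N\ge2$ particles with real velocities $v=(v_1,\dots,v_N)$. The energy $\sum v_k^2$ is conserved, and by scaling we may take it to be $1$. In a collision, a pair $i<j$ is chosen uniformly and $v$ is replaced by $R_{ij}(\theta)v$, its rotation through the angle $\theta$ in the $v_i,v_j$ plane. The angle is drawn from an even probability density $\rho$ on the circle. The transition operator is thus
$$Qf(v)=\binom N2^{-1}\sum_{i<j}\int_{-\pi}^{\pi}f(R_{ij}(\theta)v)\,\rho(\theta)\,d\theta .\tag{1.1}$$
It is a self-adjoint contraction on the real Hilbert space $\mathcal H=L^2(S^{N-1},\mu)$, where $\mu$ is the uniform probability measure. We write $U$ in place of $Q$ when $\rho=1/2\pi$.

Kac's master equation is $\partial_tf=N(Q-I)f$. Its spectral gap is
$$\Delta_N=N(1-\lambda_N),\qquad \lambda_N=\sup\{\langle f,Qf\rangle:\ \|f\|=1,\ \langle f,1\rangle=0\}.\tag{1.2}$$
For two particles, $Q$ is convolution by $\rho$ on the circle, so
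$$\lambda_2=\sup_{k\ne0}\hat\rho(k),\qquad \hat\rho(k)=\int_{-\pi}^{\pi}\cos(k\theta)\rho(\theta)\,d\theta .$$
These coefficients are less than $1$ for $k\neq0$ and tend to $0$, so $\lambda_2<1$.

Kac conjectured that $\Delta_N$ is bounded away from zero as $N\to\infty$, and Janvresse [7] proved this for uniform $\rho$. The exact value was found by Carlen, Carvalho and Loss [4], by induction on $N$, and by Maslen [10], by representation theory. Caputo [1] later replaced the induction by a reduction to $N=3$. The works closest to ours are Hauray's coupling estimate [6] and the studies of energy exchange models by Kim, Quattropani and Sau [9] and by Caputo, Quattropani and Sau [3]. We compare methods at the end of Section 3.

Our proof rests on the following elementary statement.

**Theorem 1.1.** *Let $X\subset\mathbb R^N$ be compact and convex, let $A$ be a random affine map of $X$ into itself, and put $Tp(x)=\mathrm E\,p(Ax)$. Suppose that a function $q(x)=|x|^2+\mathrm{const}$ satisfies $Tq=\Lambda q$ on $X$. If $p$ is a real polynomial that is not affine on $X$, and $Tp=\lambda p$ on $X$, then $\lambda\le\Lambda$.*

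We apply it with $x_k=v_k^2$. The relevant decay rate and eigenfunction are
$$\gamma_N=\frac{N+2}{2(N-1)},\qquad f_N(v)=\sum_{k=1}^Nv_k^4-\frac3{N+2}.$$

**Theorem 1.2.** *For $N\ge2$ and every $f\in\mathcal H$ orthogonal to the constants,*
$$N\langle f,(I-U)f\rangle\ge\gamma_N\|f\|^2.\tag{1.3}$$
*Equality holds for $f_N$. If $N\ge3$, it holds only for multiples of $f_N$.*

A Fourier expansion in the angle then gives the main theorem of [4], which is Theorem 1.3 in the arXiv version of that paper.

**Theorem 1.3** (Carlen, Carvalho and Loss). *For every $N\ge 2$ and every even probability density $\rho$,*
$$\Delta_N\ge\frac{1-\lambda_2}{2}\,\frac{N+2}{N-1}.\tag{1.4}$$
*Suppose that, as happens for uniform $\rho$,*
$$\hat\rho(k)\le\hat\rho(4)\quad\text{for all }k\ne0.\tag{1.5}$$
*Then (1.4) is an equality and $Qf_N=\lambda_Nf_N$. For $N\ge3$, this eigenvalue has multiplicity one.*

The restriction $N\ge3$ in the last sentence is not written in that version of [4], but it is necessary: on the circle, $\cos4\theta$ and $\sin4\theta$ have the same eigenvalue. The other models treated in [4] are not considered here.

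Section 2 proves Theorem 1.1. Section 3 derives (1.3) from it, and Section 4 finds the cases of equality. Section 5 passes to general $\rho$. None of the proofs relies on a result from the references.

## 2: General Features of Averages over Affine Maps

The one feature of $T$ that we need is that *it preserves convexity*. If $g$ is convex on $X$, then so is each $g\circ A$, and hence so is their average.

Let $V$ be the linear span of $X-X$. We regard polynomials as functions on the affine hull of $X$, where they are determined by their values on $X$. For $x\in X$ and $h\in V$, write
$$p''(x;h)=\frac{d^2}{dt^2}\,p(x+th)\Big|_{t=0}.$$
A polynomial $p$ is convex on $X$ exactly when $p''\ge0$ on $X\times V$, and affine exactly when $p''=0$ there. Note that $q''(x;h)=2|h|^2$.

**Proof of Theorem 1.1:** Let $2c$ be the maximum of $p''(x;h)$ over $x\in X$ and unit vectors $h\in V$, and let it be attained at $(x^*,h^*)$. Since $p$ is not affine, we may assume $c>0$, replacing $p$ by $-p$ if necessary. By the choice of $c$,
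$$g=cq-p\ \text{ is convex},\qquad g''(x^*;h^*)=0.\tag{2.1}$$
Hence $Tg=c\Lambda q-\lambda p$ is convex, and
$$0\le (Tg)''(x^*;h^*)=2c(\Lambda-\lambda).\qquad\blacksquare$$

## 3: Analysis of the Kac Model with Uniform Angles

Let $E_{ij}f$ be the average of $f\circ R_{ij}(\theta)$ over uniform $\theta$. Each $E_{ij}$ is an orthogonal projection, and
$$N(I-U)=\frac2{N-1}\sum_{i<j}(I-E_{ij}).\tag{3.1}$$

The energies $x_k=v_k^2$ range over the simplex $X=\{x: x_k\ge0,\ \sum x_k=1\}$, for which $V=\{h:\sum h_k=0\}$. After a collision, the pair $(v_i,v_j)$ is uniformly distributed on the circle of radius $\sqrt{x_i+x_j}$. The new energies therefore have the law of $A_{ij}(\theta)x$, where $\theta$ is uniform and $A_{ij}(\theta)$ is the *linear* map
$$(x_i,x_j)\mapsto\big((x_i+x_j)\cos^2\theta,\ (x_i+x_j)\sin^2\theta\big)\tag{3.2}$$
fixing the other coordinates. Thus $U$ acts on functions of the energies as
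$$Tp(x)=\mathrm E\,p(A_{ij}(\theta)x),$$
with the pair and the angle chosen uniformly. This operator has the form required in Theorem 1.1.

**Lemma 3.1.** *On $X$, the functions $x_k-1/N$ are eigenfunctions of $N(I-T)$ with eigenvalue $N/(N-1)$. The function $q(x)=|x|^2-3/(N+2)$ is an eigenfunction with eigenvalue $\gamma_N$.*

**Proof:** The mean of $\cos^2\theta$ is $1/2$, and that of $\cos^4\theta+\sin^4\theta$ is $3/4$. Hence
$$N(I-T)x_k=\frac2{N-1}\sum_{j\ne k}\frac{x_k-x_j}2=\frac{Nx_k-1}{N-1}.$$
Likewise, since $2\sum_{i<j}x_ix_j=1-|x|^2$,
$$N(I-T)q=\frac2{N-1}\sum_{i<j}\Big[x_i^2+x_j^2-\frac34(x_i+x_j)^2\Big]=\frac{(N-1)|x|^2-3(1-|x|^2)}{2(N-1)}=\gamma_Nq.\qquad\blacksquare$$

In particular, $N(I-U)f_N=\gamma_Nf_N$. So $f_N$ is orthogonal to the constants and gives equality in (1.3).

**Proof of (1.3):** Conjugation by a reflection $v_k\mapsto-v_k$ sends $R_{ij}(\theta)$ to $R_{ij}(\pm\theta)$. Hence $U$ and the $N$ reflections are commuting self-adjoint operators. They preserve the finite dimensional spaces of polynomials of degree at most $n$, whose union is dense in $\mathcal H$. It follows that $\mathcal H$ has an orthonormal basis, containing $1$, of polynomial eigenfunctions of $U$, each even or odd in each variable.

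Let $f\ne1$ belong to this basis, with $N(I-U)f=\delta f$. A polynomial that is even in every variable is a polynomial in the energies, so there are three cases.

*(a) $f$ is odd in some $v_k$.* For each of the $N-1$ pairs containing $k$, we have $E_{ij}f=0$, because the circle over which we average is symmetric under $v_k\mapsto-v_k$. The other terms in (3.1) are nonnegative operators, so $\delta\ge2$.

*(b) $f$ is an affine function of the energies.* Having mean zero, it is a linear combination of the $x_k-1/N$. By Lemma 3.1, $\delta=N/(N-1)$.

*(c) $f$ is a polynomial in the energies that is not affine on $X$.* By Lemma 3.1, Theorem 1.1 applies with $\Lambda=1-\gamma_N/N$ and $\lambda=1-\delta/N$. Hence $\delta\ge\gamma_N$.

Since $2\ge N/(N-1)\ge\gamma_N$, we have $\delta\ge\gamma_N$ in every case. Expanding in the basis gives (1.3). $\blacksquare$

This determines the gap in Kac's original model, and we can now describe how the argument is related to earlier ones.

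The induction in [4] reduces the problem to an average of conditional expectations, and then to a one dimensional correlation operator whose eigenvalues are computed in every degree. The proof in [1] takes the three particle case from that analysis. Here eigenvalues are computed only in degrees one and two.

The linear form (3.2) of a collision is well known, and it underlies the couplings of Hauray [6] and of Pillai and Smith [11]. Hauray showed that the mean of $|x-y|^2$ for two coupled energy vectors decays at exactly the rate $\gamma_N$. The agreement with the gap is discussed in [6] and [9] in connection with the coupling method of Chen and Wang [5]. However, the increments of a nonconstant eigenfunction are controlled by $|x-y|$ and not by its square, so applying that method directly gives only $\gamma_N/2$. Theorem 1.1 can be viewed as a second order version of the method. It recovers the factor of two, and leaves the affine functions to be checked separately. The example $Ax=x/2$ on $[-1,1]$ shows that this exception is needed.

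The idea that a quadratic function controls all higher degrees is already in [9], whose bound on the complete graph is sharp for functions of the energies. There an eigenfunction is transferred to a discrete particle system. It is then reweighted to give an eigenfunction of a dual "hidden parameter" process, which is dominated by a variance whose decay is estimated. Through the same dual process, [3] proves on arbitrary weighted hypergraphs that the gap is attained in degree at most two. For the Kac model, the proof in Section 2 replaces these constructions by one inequality for the eigenfunction itself.

Finally, comparison with an eigenfunction in the interior of an invariant cone is a classical Perron–Frobenius device. Caputo, Labbé and Lacoin [2] use it with the cone of increasing functions for nearest neighbor exchanges on a segment. Our contribution is to use the cone of convex functions for the Kac model. This choice also settles the cases of equality, to which we turn next.

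## 4: Analysis of the Cases of Equality

Let $N\ge3$, so that $N/(N-1)>\gamma_N$. Equality in (1.3) holds exactly on the closed span of the basis functions with $\delta=\gamma_N$, and these all fall under case (c). The next lemma therefore completes the proof of Theorem 1.2.

**Lemma 4.1.** *Let $N\ge3$ and $\Lambda=1-\gamma_N/N$. If $p$ is a polynomial that is not affine on $X$, and $Tp=\Lambda p$, then $p$ is a multiple of $q$ on $X$.*

**Proof:** Take $g=cq-p$ and $(x^*,h^*)$ as in (2.1). Now $Tg=\Lambda g$, so
$$\Lambda\, g''(x;h)=\mathrm E\,g''\big(A_{ij}(\theta)x;\,A_{ij}(\theta)h\big).$$
The integrand is nonnegative and continuous in $\theta$. Hence the zero set of $g''$ in $X\times V$ is mapped into itself by every $A_{ij}(\theta)$. In particular,
$$g''(Bx^*;Bh^*)=0\quad\text{for every product $B$ of the maps (3.2).}\tag{4.1}$$

At least two entries of $h^*$ are nonzero, and at most one entry of $x^*$ equals $1$. After relabeling, we may thus assume $h_1^*\ne0$ and $x_1^*<1$.

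Let $y$ be in the relative interior of $X$. For $z\in\mathbb R^N$, put $s=z_2+\dots+z_N$. A map (3.2) can divide the sum of two entries in any prescribed proportion. So, with angles depending only on $y$, we can carry out the steps
$$\begin{aligned}z&\to(z_1,\ s,\ 0,\dots,0)\to(z_1,\ (1-y_1)s,\ y_1s,\ 0,\dots,0)\\&\to(z_1+y_1s,\ (1-y_1)s,\ 0,\dots,0)\to(z_1+y_1s,\ y_2s,\dots,y_Ns).\end{aligned}$$
The first and last steps use the pairs $(2,3),\dots,(2,N)$, and the middle two use $(2,3)$ and $(1,3)$. The resulting product is $Bz=z_1e_1+sy$, where $e_1=(1,0,\dots,0)$.

Set $w=(1-x_1^*)(y-e_1)$. Then $Bx^*=e_1+w$, and $Bh^*=-h_1^*(y-e_1)$ is a nonzero multiple of $w$. As $y$ varies, (4.1) shows that $g''(e_1+w;w)=0$ for all $w$ in a nonempty open subset of $V$.

Write $g(e_1+w)=\sum_m g_m(w)$, with $g_m$ a homogeneous polynomial of degree $m$ on $V$. Then
$$g''(e_1+w;w)=\sum_m m(m-1)g_m(w).$$
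This polynomial vanishes on an open set, so $g_m=0$ for $m\ge2$, and $g$ is affine. By Lemma 3.1, the only eigenvalues of $N(I-T)$ on affine functions are $0$ and $N/(N-1)$. Neither equals $\gamma_N$, so $g=0$. $\blacksquare$

## 5: Analysis of Nonuniform $\rho(\theta)$

It remains to compare $Q$ with $U$, one pair of particles at a time. Comparisons of this kind are standard; see for instance [12].

**Proof of Theorem 1.3:** Let $f\in\mathcal H$. For almost every $v$, the function $t\mapsto f(R_{ij}(t)v)$ is square integrable. Denote its Fourier coefficients by $a_k^{ij}(v)$. By the rotation invariance of $\mu$ and Parseval's identity,
$$\langle f,f\circ R_{ij}(\theta)\rangle=\int\!\!\int_{-\pi}^{\pi} f(R_{ij}(t)v)\,f(R_{ij}(t+\theta)v)\,\frac{dt}{2\pi}\,d\mu(v)=\sum_{k\in\mathbb Z}\cos(k\theta)\int|a_k^{ij}|^2d\mu .$$
Let $b_k\ge0$ be the average of $\int|a_k^{ij}|^2d\mu$ over the pairs $i<j$. These numbers do not depend on $\rho$, and they sum to $\|f\|^2$. Hence
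$$\langle f,(I-Q)f\rangle=\sum_{k\ne0}(1-\hat\rho(k))\,b_k\ \ge\ (1-\lambda_2)\sum_{k\ne0}b_k=(1-\lambda_2)\langle f,(I-U)f\rangle.\tag{5.1}$$
Together with (1.3), this proves (1.4).

Now assume (1.5), so that $\lambda_2=\hat\rho(4)$. Since $\cos^4t+\sin^4t=(3+\cos4t)/4$, only the frequencies $0$ and $\pm4$ occur when $f=f_N$. Thus $f_N$ gives equality in both (5.1) and (1.3), and (1.4) is an equality. As $f_N/\|f_N\|$ attains the supremum in (1.2), we have $Qf_N=\lambda_Nf_N$.

Conversely, suppose $Qf=\lambda_Nf$. Since $\lambda_N<1$, the function $f$ is orthogonal to the constants, and (5.1) gives
$$(1-\lambda_2)\gamma_N\|f\|^2\ge(1-\lambda_2)\,N\langle f,(I-U)f\rangle .$$
So $f$ gives equality in (1.3). For $N\ge3$, Theorem 1.2 shows that it is a multiple of $f_N$. $\blacksquare$
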